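\documentclass[aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\SD}{\mathrm{SD}}

\begin{document}

\title{How Far to Stray: The Resonant Length and the Limit of Timing Precision for Random Walks in a Transient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slowly relaxing bias can make the first passage of a random walk remarkably punctual. Falcke and Friedhoff found numerically that the coefficient of variation (CV) of the passage time is minimal at a resonant chain length, and they fitted this minimum by a power of the relaxation rate $\gamma$. We determine the length and the minimum for $\gamma\to0$, with proofs, for a class of continuous-time random walks that contains both their Markovian and their non-Markovian model. With $D$ the final diffusion coefficient and $L=\ln(D/\gamma)$, the resonant length is asymptotic to an explicit constant times $L^{3/4}(D/\gamma)^{1/4}$. The minimal CV is asymptotic to $8\pi/(\sqrt6\,L^2)$, whatever the shape of the waiting-time distributions. Hence it does not obey a power law. At resonance, the barrier remaining at the average passage time $T$ equals $2\gamma T-6\zeta(3)/\pi^2+o(1)$. For a fixed length $N$, we prove the observed law $T\propto\gamma^{-N/(N+1)}$, find its prefactor, and show that the limiting distribution is Weibull. The results rest on an approximation of the passage-time distribution whose error is controlled uniformly in time and chain length.
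\end{abstract}

\maketitle

\section{Introduction}

Many events in physics, chemistry and cell biology are triggered when a fluctuating quantity first reaches a threshold~\cite{VanKampen,Redner}. In excitable systems this happens while the system is still recovering from the previous excitation. The passage is nearly impossible at first and becomes easier with time. Slow recovery therefore acts as a clock, and one would like to know how accurate this clock can be.

Falcke and Friedhoff~\cite{FF} posed the question for a walk on the states $0,\ldots,N$ whose bias toward $0$ relaxes exponentially with rate $\gamma$. They solved the Laplace-transformed master equation by a series of matrix products. Evaluation of the series and simulations led them to two findings. First, the average passage time scales like $\gamma^{-N_\nu/(N_\nu+1)}$, where $N_\nu$ is the number of identical edges. This had been derived only for $N_\nu=1$. Second, the coefficient of variation (CV) has a deep minimum at a \emph{resonant length}. They fitted the minimum by $\gamma^{0.181}$ in the Markovian case, and suggested that a specific value of the splitting probability fixes its location. This first-passage description has since been used in models of Ca$^{2+}$ spiking~\cite{FRLF,FLF,Azzoni}. We know of no derivation of the resonant length or of the depth of the minimum.

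Exponentially decaying forces on a diffusing particle have also been treated by expansions in their strength~\cite{Lindner,Urdapilleta}. For slow driving, it is a classical idea to use the escape rate of the frozen system as a time-dependent hazard~\cite{Kurkijarvi,Talkner,Assaf}. A steadily lowered barrier then produces Gumbel-type statistics~\cite{Kurkijarvi,Garg}. Rigorous results on slowly driven escape exist for weakly perturbed diffusions in a fixed domain~\cite{FreidlinKoralov,Berglund}. We start from the same idea. The resonance, however, requires more than these results provide. The domain grows as $\gamma\to0$, the bias at passage vanishes, and the waiting times have memory. Moreover, the minimum is so flat that locating it requires the CV with a relative error $o(1/\ln^2\gamma)$.

Section~\ref{sec:basic} defines the class of walks, and Sec.~\ref{sec:FPT} gives the distribution of the first-passage time with an error bound. We derive the scaling at fixed length in Sec.~\ref{sec:scaling}. Section~\ref{sec:resonant} contains the main result, the resonant length and the minimal CV. The probabilistic estimates are proved in the appendices.

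\section{Basic equations}\label{sec:basic}

\subsection{The class of walks}

The walk lives on $0,1,2,\ldots$ and starts in $0$ at $t=0$. After it has entered state $i$ at time $t'$, the next state and the dwell time $W$ are drawn from waiting-time distributions $\Psi_{i,j}(t,t-t')$. These depend on the past only through $i$ and $t'$. Direction and dwell time may be correlated. We write $C_{i,j}(t')$ for the splitting probabilities and $x=e^{-\gamma t'}$. The following assumptions hold uniformly in $i$, $t'$ and small $\gamma$.

\begin{itemize}
\item[(A1)] $\EE\,e^{cW}\le C$ for some constants $c,C>0$.
\item[(A2)] From $i\ge1$ the walk moves to $i\pm1$, with $C_{i,i+1}=p(x)+O(\gamma)$. The average dwell time is $m(x)+O(\gamma)$ for $i\ge1$ and $m_0(x)+O(\gamma)$ for $i=0$.
\item[(A3)] Either (a) $C_{0,1}=p(x)+O(\gamma)$ and the walk otherwise re-enters $0$, or (b) $C_{0,1}=1$.
\item[(A4)] The functions $p,m,m_0\in C^2[0,1]$ do not depend on $\gamma$. They satisfy $m>0$, $m_0>0$, $p'<0$, $p(1)=0$ and $p(0)=\frac12$.
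\end{itemize}
We set $p_0=p$, $N_\nu=N$ in case (a), and $p_0=1$, $N_\nu=N-1$ in case (b). Two constants characterize the end of the transient:
\begin{equation}
D=\frac1{2m(0)},\qquad b=-4p'(0).
\end{equation}
The first is the final diffusion coefficient. The second describes how the odds of a downward step approach $1$:
\begin{equation}
r(x)=\frac{1-p(x)}{p(x)}=1+bx+O(x^2).
\end{equation}

Let $\tau$ be the first-passage time to $N$, with average $T$, standard deviation $\SD$ and $\CV=\SD/T$. A length is \emph{admissible} if $N_\nu\ge1$ and $N\le D/\gamma$. Some upper bound is needed, because (A2) allows a residual bias of order $\gamma$ toward $N$, which gives $\CV\propto N^{-1/2}$ for very long chains~\cite{FF}. If the errors of the splitting probabilities are $O(\gamma x)$, there is no residual bias. In that case all $N$ with $N_\nu\ge1$ are admissible.

We choose the time unit such that $D=1$, so $\gamma$ stands for $\gamma/D$. We use the abbreviations
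\begin{equation}
L=\ln(1/\gamma),\qquad w=\gamma N^2,\qquad \ell=\ln(1/w)=L-2\ln N .
\end{equation}
The letters $c$ and $C$ without indices denote positive constants that may change from line to line and do not depend on $\gamma$, $N$ or time. All statements refer to sufficiently small $\gamma$.

\subsection{The two walks of Falcke and Friedhoff}

The asymptotically Markovian walk of Ref.~\cite{FF} has the upward rate $\lambda(1-e^{-\gamma t})$ and the downward rate $\lambda$. We add re-entries into $0$ with rate $\lambda$, which does not change $\tau$. The total rate then lies between $\lambda$ and $2\lambda$ in every state, so (A1) holds. We are in case (a), with
\begin{equation}
p=\frac{1-x}{2-x},\qquad m=m_0=\frac1{\lambda(2-x)},\qquad D=\lambda,\qquad b=1 .
\end{equation}
Here $C_{i,i+1}=\EE\,p(xe^{-\gamma W})=p(x)+O(\gamma x)$, so all lengths are admissible.

The non-Markovian walk of Ref.~\cite{FF} has, with $s=t-t'$,
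\begin{equation}
\Psi_{i,i+1}\propto(e^{-\alpha s}-e^{-\beta s})(1-e^{-\gamma t}),\qquad
\Psi_{i,i-1}\propto(e^{-\delta s}-e^{-\epsilon s})(1+e^{-\gamma t}).
\end{equation}
Integration with the normalization used there gives $C_{i,i+1}=a_2(1-a_1x)/(a_1+a_2)$, where $a_1=\alpha\beta/[(\alpha+\gamma)(\beta+\gamma)]$ and $a_2=\delta\epsilon/[(\delta+\gamma)(\epsilon+\gamma)]$. The density $\Psi_{0,1}$ is a bounded sum of exponentials, affine in $x$ and smooth in $\gamma$. Hence (A1)--(A4) hold in case (b), with
\begin{equation}
p=\frac{1-x}2,\qquad m=p\Big(\frac1\alpha+\frac1\beta\Big)+(1-p)\Big(\frac1\delta+\frac1\epsilon\Big),\qquad
\frac1D=\frac1\alpha+\frac1\beta+\frac1\delta+\frac1\epsilon,\qquad b=2 .
\end{equation}

\subsection{The frozen chain}

Let $F_i$ be the average time from $0$ to $i$ when $p,p_0,m,m_0$ are held constant. It solves
\begin{equation}\label{eq:poisson}
F_0=0,\qquad p_0F_1=m_0,\qquad p(F_{i+1}-F_i)-(1-p)(F_i-F_{i-1})=m ,
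\end{equation}
and therefore
\begin{equation}\label{eq:F}
F_N=\frac{m_0}{p_0}\sum_{i=0}^{N-1}r^i+\frac mp\sum_{i=0}^{N-2}(N-1-i)\,r^i .
\end{equation}
We define the frozen escape rate and its integral by
\begin{equation}
k(t)=\frac1{F_N(e^{-\gamma t})},\qquad H(t)=\int_0^tk(s)\,ds .
\end{equation}

All terms in Eq.~\eqref{eq:F} are positive, and $r\ge e^{cx}$. For $N_\nu\ge1$ we read off
\begin{equation}\label{eq:kbounds}
k\le \frac C{N^2},\qquad k\le Cp,\qquad k\le \frac C{N^2}\,e^{-cNx}\ \ (N\ge3).
\end{equation}
After the time $t_*=(1+\ln N)/\gamma$ we have $r\le1+C/N$, so that
\begin{equation}\label{eq:klate}
k(t)\ge c/N^2\qquad(t\ge t_*).
\end{equation}
Each term of Eq.~\eqref{eq:F} contains fewer than $N$ factors $r$. Changing $p$, $m$ and $m_0$ by at most $\Delta\le cp/N$ thus changes $\ln F_N$ by $O(N\Delta/p)$. Since $p\ge c(1-x)$, this implies
\begin{equation}\label{eq:slope}
\Big|\frac{d\ln k}{dt}\Big|\le\frac{C\gamma N}{e^{\gamma t}-1}\le\frac{CN}t .
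\end{equation}

\section{The distribution of the first-passage time in a slow transient}\label{sec:FPT}

The parameter $w=\gamma N^2$ compares the diffusion time across the chain with the duration of the transient. It controls the accuracy of the frozen-rate description.

\begin{theorem}\label{thm:law}
If $N_\nu\ge1$ and $w\le L^{-1/2}$, then
\begin{equation}\label{eq:law}
\sup_{t\ge0}\big|\PP(\tau>t)-e^{-H(t)}\big|\le Cw^{1/4}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:law}. We have not optimized the exponent $\frac14$.

To pass from distributions to moments we also need a tail bound. Suppose that, for all entry times after $s$, the odds $(1-C_{i,i+1})/C_{i,i+1}$ are at most $\bar r\ge1$ in every state. Appendix~\ref{app:basic} shows that then
\begin{equation}\label{eq:tail}
\PP(\tau>s+y)\le C(1+s)e^{-cy}+2\exp\Big(-\frac{cy}{N^2\bar r^{N_\nu}}\Big).
\end{equation}
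For every admissible $N$ we may take $s=t_*$ and $\bar r=1+C/N$. This gives
\begin{equation}\label{eq:tailstar}
\PP(\tau>t_*+y)\le C(1+t_*)e^{-cy}+2e^{-cy/N^2},\qquad T\le C(t_*+N^2).
\end{equation}

\section{The average first-passage time at fixed length}\label{sec:scaling}

Let $\bar m=m_0(1)$ in case (a) and $\bar m=m_0(1)+m(1)$ in case (b).

\begin{theorem}\label{thm:fixed}
Fix $N$ with $n=N_\nu\ge1$, and let
\begin{equation}
t_\gamma=[(n+1)\bar m]^{1/(n+1)}\,\big(|p'(1)|\,\gamma\big)^{-n/(n+1)} .
\end{equation}
Then $\PP(\tau>ut_\gamma)\to e^{-u^{n+1}}$ as $\gamma\to0$, and all moments of $\tau/t_\gamma$ converge. In particular,
\begin{equation}\label{eq:weibull}
T\sim\Gamma\Big(1+\frac1{n+1}\Big)t_\gamma,\qquad
\CV^2\to\frac{\Gamma\big(1+\frac2{n+1}\big)}{\Gamma\big(1+\frac1{n+1}\big)^2}-1 .
\end{equation}
\end{theorem}

\begin{proof}
For $\gamma t\to0$ we have $p\sim|p'(1)|\gamma t$, and Eq.~\eqref{eq:F} gives $F_N\sim\bar m\,p^{-n}$. Since $\gamma t_\gamma\to0$, it follows that $H(ut_\gamma)\to u^{n+1}$. Theorem~\ref{thm:law} yields the limit law.

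After $s=t_\gamma$, the upward probabilities are at least $c\gamma t_\gamma$, because $t_\gamma\to\infty$. We may thus use $\bar r=C/(\gamma t_\gamma)$ in Eq.~\eqref{eq:tail}, and $\bar r^{\,n}\le Ct_\gamma$. Hence $\PP(\tau>(1+u)t_\gamma)\le Ce^{-cu}$ for $u\ge1$, and the moments converge.
\end{proof}

The exponent $N_\nu/(N_\nu+1)$ observed in Ref.~\cite{FF} is therefore exact in the limit $\gamma\to0$. For the Markovian walk, in the original units,
\begin{equation}
T\sim\Gamma\Big(1+\frac1{N+1}\Big)\Big(\frac{N+1}\lambda\Big)^{1/(N+1)}\gamma^{-N/(N+1)} .
\end{equation}
The limiting CV in Eq.~\eqref{eq:weibull} behaves like $\pi/(\sqrt6\,n)$ for large $n$ and has no minimum. The resonant length must consequently diverge as $\gamma\to0$.

\section{The resonant length and the minimal CV}\label{sec:resonant}

With Euler's constant $\gamma_E$ and the Riemann zeta function, let
\begin{equation}
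\chi=\frac{6\zeta(3)}{\pi^2}\approx0.731,\qquad \omega=\gamma_E+\chi\approx1.308 .
\end{equation}

\begin{theorem}\label{thm:main}
For small $\gamma$, the CV attains its minimum over all admissible lengths. As $\gamma\to0$, every minimizing length $N_*$ satisfies
\begin{align}
N_*&=[1+o(1)]\,\frac{e^{\omega/4}}{\sqrt b}\Big(\frac L2\Big)^{3/4}\gamma^{-1/4},\label{eq:Nstar}\\
\CV(N_*)&=\frac{8\pi/\sqrt6}{\big[L-\ln(L/2)+2\ln b+\omega-1+o(1)\big]^2},\label{eq:CVstar}\\
\gamma T(N_*)&=\tfrac14\big[L-\ln(L/2)+2\ln b+\omega\big]+o(1).\label{eq:Tstar}
\end{align}
At the average passage time, the barrier $N\ln r$ and the splitting probability are
\begin{equation}\label{eq:criterion}
N_*\ln r(e^{-\gamma T})=2\gamma T-\chi+o(1),\qquad
C_{i,i-1}(T)-\frac12\sim\frac14\Big(\frac{b^2\gamma L}{2e^\omega}\Big)^{1/4}.
\end{equation}
\end{theorem}

A rough argument explains the exponents before we prove them. The barrier at time $t$ is about
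\begin{equation}
z=bNe^{-\gamma t}.
\end{equation}
Passage occurs when the escape time, roughly $N^2e^z$, has dropped to $1/\gamma$. This means $z+2\ln N\approx L$. The walk waits for a time $T\approx\gamma^{-1}\ln N$, and the escape rate then grows by a factor $e$ within a time $(\gamma z)^{-1}$. Thus $\CV\propto1/(z\ln N)$. The product $z\ln N$ is largest when $z$ and $2\ln N$ each take half of $L$.

\subsection{Intermediate lengths}

Fix $0<a<\frac18$ and consider the range
\begin{equation}\label{eq:range}
\gamma^{-a}\le N\le\gamma^{-1/2+a},
\end{equation}
in which $2aL\le\ell\le L$. Constants in this subsection may depend on $a$. For $v>0$, let $Z(v)$ be the positive solution of $Z-\ln(1+Z)=v$. Let $G$ be a Gumbel variable, $\PP(G\le u)=\exp(-e^{-u})$, conditioned on $|G|\le\ell/2$. The conditioning changes its distribution function and each of its moments by $O(\gamma^c)$ only.

\begin{proposition}\label{prop:gumbel}
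In the range~\eqref{eq:range}, the distribution functions of $\gamma\tau$ and of
\begin{equation}
\Theta=\ln(bN)-\ln Z(\ell+G)
\end{equation}
differ uniformly by $O(\gamma^c)$. So do their first two moments.
\end{proposition}

\begin{proof}
The second sum in Eq.~\eqref{eq:F} equals $[r^N-1-N(r-1)]/(r-1)^2$. For $\ell/2\le z\le L^2$ we have $r^N=e^z[1+O(L^4/N)]$, $r-1=(z/N)[1+O(L^2/N)]$ and $m/p=1+O(L^2/N)$. The first sum is smaller than the second by a factor $O(z/N)$. Therefore
\begin{equation}
k=N^{-2}z^2e^{-z}\,[1+O(\gamma^c)].
\end{equation}
By Eq.~\eqref{eq:kbounds}, the times with $z>L^2$ contribute at most $C(L/\gamma)e^{-cL^2}$ to $H$. Using $dt=-dz/(\gamma z)$, we find for $z\ge\ell/2$
\begin{equation}
H=h\,[1+O(\gamma^c)]+O(\gamma^c),\qquad h=e^\ell(1+z)e^{-z}.
\end{equation}
Hence $e^{-H}=e^{-h}+O(\gamma^c)$ for these times. At $z=\ell/2$ we have $h\ge\gamma^{-a}$, so both exponentials are $O(\gamma^c)$ at all later times. Furthermore,
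\begin{equation}
\PP(\Theta>\gamma t)=\PP\big(G<z-\ln(1+z)-\ell\big)=e^{-h}+O(\gamma^c).
\end{equation}
Theorem~\ref{thm:law} and $w\le\gamma^{2a}$ give the first claim.

For the moments, we integrate the difference of the distribution functions against $1$ and $2u$. The interval $0\le u\le2L$ contributes $O(L^2\gamma^c)$. We have $0\le\Theta\le L$ and $\gamma t_*\le L$, so Eq.~\eqref{eq:tailstar} bounds the contribution of $u>2L$ by $O(\gamma^c)$.
\end{proof}

We now expand $g(v)=\ln Z(v)$. From $Z'=1+1/Z$ we obtain
\begin{equation}
g'=\frac{1+Z}{Z^2},\qquad g^{(j)}=(-1)^{j-1}(j-1)!\,Z^{-j}\,[1+O(1/Z)].
\end{equation}
The first three Gumbel cumulants are $\gamma_E$, $\kappa_2=\pi^2/6$ and $\kappa_3=2\zeta(3)$. We expand about $v=\ell+\omega$ in powers of $\hat G=G-\omega$, and from now on $Z$ denotes $Z(\ell+\omega)$. Up to errors $O(\gamma^c)$, this choice gives
\begin{equation}
\EE\hat G=-\chi,\qquad \mathrm{Cov}(\hat G,\hat G^2)=\kappa_3-2\chi\kappa_2=0 .
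\end{equation}
Taylor's formula to third order, with remainder $O(\hat G^4/L^4)$, yields
\begin{align}
\gamma T&=\ln(bN)-\ln Z+\chi/Z+O(L^{-2}),\label{eq:mean}\\
(\gamma\,\SD)^2&=\kappa_2g'^2+\tfrac14g''^2\,\mathrm{Var}(\hat G^2)+\tfrac13g'g'''\,\mathrm{Cov}(\hat G,\hat G^3)+O(L^{-5})\nonumber\\
&=\kappa_2g'^2\,\big[1+A_0Z^{-2}+O(L^{-3})\big].\label{eq:var}
\end{align}
Here $A_0$ is a numerical constant whose value will not matter.

It is convenient to label the length by $y=Z-1$. The definitions of $\ell$ and $Z$ give
\begin{equation}\label{eq:Ny}
2\ln N=L+\omega-1-y+\ln(y+2).
\end{equation}
With $S=L+2\ln b+\omega-1$ and $A_1=1-A_0/2$, Eqs.~\eqref{eq:mean} and \eqref{eq:var} become
\begin{equation}\label{eq:meanvar}
2\gamma T=S-y-\ln y+\frac{2\chi}y+O(L^{-2}),\qquad
\frac{\sqrt{\kappa_2}}{\gamma\,\SD}=y+\frac{A_1}y+O(L^{-2}).
\end{equation}
Their product is
\begin{equation}\label{eq:profile}
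\frac{2\sqrt{\kappa_2}}{\CV}=Q(y)+2\chi+A_1\Big(\frac Ly-1\Big)+O\Big(\frac{\ln L}L\Big),\qquad Q(y)=y\,(S-y-\ln y),
\end{equation}
uniformly in the range~\eqref{eq:range}. For $N=\gamma^{-q+o(1)}$ with $0<q<\frac12$, the leading order is
\begin{equation}\label{eq:parabola}
\CV\sim\frac{\pi}{\sqrt6\;q(1-2q)\,L^2}.
\end{equation}

\subsection{Short and long chains}

To identify the global minimum, we must exclude all other lengths. These include the long chains to which Theorem~\ref{thm:law} does not apply.

\begin{proposition}\label{prop:lower}
For all admissible $N$,
\begin{equation}
\CV\ge\frac c{\ell\,\ln(2N)}\quad\text{if }w\le L^{-1/2},\qquad\qquad
\CV\ge\frac c{L^{3/2}\ln^2L}\quad\text{if }w>L^{-1/2}.
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:lower}. If $w\le L^{-1/2}$ and $N$ lies outside the range~\eqref{eq:range}, then $\ell\ln(2N)\le2aL^2$. The constant $c$ does not depend on $a$. We can thus fix $a$ so small that $\CV\ge11/L^2$ for all admissible lengths outside this range. Inside it, Eq.~\eqref{eq:parabola} with $q=\frac14$ gives $L^2\,\CV\to8\pi/\sqrt6<11$. The minimum therefore exists and lies in the range~\eqref{eq:range}.

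\subsection{Location and depth of the minimum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $Q''=-2-1/y$. The maximum of $Q$ lies at the solution $y_*$ of $2y_*+\ln y_*=S-1$, and
\begin{equation}
Q(y_*)=y_*(y_*+1),\qquad Q(y)\le Q(y_*)-(y-y_*)^2,\qquad 2y_*+1=S-\ln(L/2)+o(1).
\end{equation}
By Eq.~\eqref{eq:Ny}, consecutive integers $N$ give values of $y$ that are $O(\gamma^a)$ apart. We compare a minimizing length with the length whose $y$ is closest to $y_*$. The term $A_1L/y$ in Eq.~\eqref{eq:profile} has slope $O(1/L)$, so the minimizing length satisfies
\begin{equation}
(y-y_*)^2\le C\,\frac{|y-y_*|+\ln L}L .
\end{equation}
Thus $y=y_*+o(1)$. Inserting this into Eq.~\eqref{eq:Ny} gives
\begin{equation}
4\ln N_*=L+\omega-2\ln b+3\ln(L/2)+o(1),
\end{equation}
which is Eq.~\eqref{eq:Nstar}. Equation~\eqref{eq:profile} gives $2\sqrt{\kappa_2}/\CV(N_*)=(y_*+\frac12)^2+O(1)$, which is Eq.~\eqref{eq:CVstar}. Equation~\eqref{eq:meanvar} gives $2\gamma T=y_*+1+o(1)=Z+o(1)$, which is Eq.~\eqref{eq:Tstar}.

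Finally, Eq.~\eqref{eq:mean} implies $bN_*e^{-\gamma T}=Z-\chi+o(1)$. Together with $\ln r=bx+O(x^2)$ and $C_{i,i-1}=\frac12+bx/4+O(x^2+\gamma)$, this proves Eq.~\eqref{eq:criterion}.
\end{proof}

\section{Discussion and Conclusion}

\subsection{What is universal?}

At fixed length, passage occurs early in the transient. The waiting-time distributions then enter only through the time scale $t_\gamma$, and the limiting CV depends on $N_\nu$ alone. At the resonant length, passage occurs late in the transient, and the distributions enter only through $D$ and $b$. The leading term $8\pi/(\sqrt6\,L^2)$ of the minimal CV is the same for all walks in our class. This accounts for the similarity of the Markovian and non-Markovian results in Ref.~\cite{FF}.

\subsection{What fixes the resonant length?}

The splitting probability at resonance does not approach a specific value above $\frac12$. By Eq.~\eqref{eq:criterion}, its excess over $\frac12$ vanishes like $(\gamma L)^{1/4}$. This slow decay is consistent with the narrow range of values, $0.515$ to $0.565$, reported in Ref.~\cite{FF}. The resonance is characterized instead by a balance: to leading order, the remaining barrier is twice the number $\gamma T$ of elapsed relaxation times.

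The resonant chain is much shorter than the distance $(D/\gamma)^{1/2}$ that the walker could cover by diffusion in one relaxation time. The minimum is also broad. For bounded $\ln(N/N_*)$, Eqs.~\eqref{eq:Ny} and \eqref{eq:profile} give
\begin{equation}
\frac{\CV(N)}{\CV(N_*)}=1+\frac{16\ln^2(N/N_*)+o(1)}{L^2}.
\end{equation}
A system therefore does not need to tune its threshold finely.

\subsection{How much precision can slow recovery provide?}

The minimal CV decays more slowly than any power of $\gamma$, so the fit $\gamma^{0.181}$ cannot be extrapolated. The function $L^{-2}$ has the logarithmic slope $2/L$ with respect to $\gamma$. This slope equals $0.18$ at $D/\gamma\approx6\times10^4$, within the range examined in Ref.~\cite{FF}, which makes the fitted exponent plausible as a local one. Asymptotically, even with the best length, a small target value of the CV requires
\begin{equation}
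\ln\frac D\gamma\sim\Big(\frac{8\pi}{\sqrt6\;\CV}\Big)^{1/2}.
\end{equation}
Exponential recovery toward a symmetric walk thus achieves moderate precision easily, but high precision demands an enormous separation of time scales.

Our results are asymptotic, and we have not bounded the remainders numerically at a given $\gamma$. They do not cover heavy-tailed waiting times, or a bias that varies along the chain at leading order, as it does in detailed Ca$^{2+}$ models.

\appendix

\section{Drift estimates}\label{app:basic}

The following estimates use the standard method of Lyapunov functions~\cite{MeynTweedie}. We write $X_n$ for the state after $n$ steps and $W_n$ for the dwell time there. The drift of a function $U$ is the expectation of $U(X_{n+1})-U(X_n)$ given the past.

\begin{lemma}\label{lem:basic}
(i) The expected number of steps begun by time $s$ is at most $C(1+s)$. The probability that no jump occurs in $(s,s+y]$ is at most $C(1+s)e^{-cy}$.

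(ii) Let $0\le U\le\bar U$ with $\bar U\ge1$. Suppose that $U$ has drift at most $-1$ at every step between two stopping indices, and that the walk is in state $i$ at the first of them. Given the past at that index, the time $R$ between the two satisfies $\EE\,e^{cR/\bar U}\le1+U(i)/\bar U$.

(iii) Suppose that $C_{i,i+1}\le\frac12-\theta$, with $0<\theta\le\frac12$, for all $i\ge1$ and all entry times up to $s$. Then the walk reaches state $j$ by time $s$ with probability at most $2e^{-\theta j}[1+C\theta^2(1+s)]$.
\end{lemma}

\begin{proof}
(i) By (A1) and the positivity of $m$ and $m_0$, there is a constant $K_0$ such that $\min(W_n,K_0)$ has conditional expectation at least $c$. The sum of these truncated dwell times over the steps begun by time $s$ is at most $s+K_0$. This gives the first claim. If $(s,s+y]$ contains no jump, one of these steps has $W_n>y$. The second claim follows from (A1) and a union bound.

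(ii) Let $V=1+U/\bar U\in[1,2]$ and $\theta=c/\bar U$. For small enough $c$, given the past,
\begin{equation}
\EE\big[e^{\theta W_n}V(X_{n+1})\big]\le V(X_n)-1/\bar U+2\,\EE\big[e^{\theta W_n}-1\big]\le V(X_n).
\end{equation}
Optional stopping for the resulting supermartingale proves the claim.

(iii) For $i\ge1$, the drift of $\cosh(\theta i)$ is
\begin{equation}
(\cosh\theta-1)\cosh(\theta i)+(2C_{i,i+1}-1)\sinh\theta\,\sinh(\theta i)
\le\theta^2\big[\cosh(\theta i)-2\sinh(\theta i)\big]\le\theta^2 .
\end{equation}
It is at most $\theta^2$ at $i=0$ as well. We stop on reaching $j$ or at the first jump after $s$. By (i), the expectation of $\cosh(\theta X)$ at that step is at most $1+C\theta^2(1+s)$, and Markov's inequality gives the claim.
\end{proof}

To prove Eq.~\eqref{eq:tail}, take $U(i)=F_N-F_i$, computed with $m=m_0=1$ and $p=1/(1+\bar r)$. Equation~\eqref{eq:F} gives $U\le2N^2\bar r^{N_\nu}$. Since $U$ decreases with $i$, Eq.~\eqref{eq:poisson} shows that its drift is at most $-1$ from the first jump after $s$ until absorption. We bound the wait for that jump by (i) and the remaining time by (ii).

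\section{Proof of Theorem~\ref{thm:law}}\label{app:law}

We cut the path at its entries into $0$. Such decompositions are a classical route to exponential passage times in a constant environment~\cite{Keilson}. Let
\begin{equation}
Y=K\ell,\qquad B=N^2Y,\qquad \eta=w^{1/3}Y^4,
\end{equation}
with a large constant $K$. Constants may depend on $K$, except for the $c$ in $e^{-cY}=w^{cK}$. Since $L\le w^{-2}$, we can fix $K$ such that all products of $e^{-cY}$ with powers of $Y$, $L$ and $1/w$ occurring below are $O(w)$. We call them \emph{negligible}.

By Eq.~\eqref{eq:klate}, $H(t_*+1/\gamma)\ge c/w>Y$. Hence
\begin{equation}\label{eq:horizon}
H(t)\le Y\quad\text{implies}\quad t\le(2+\ln N)/\gamma\le L/\gamma .
\end{equation}

\subsection{The early phase}

We call the chain \emph{long} if $N\ge2Y$, and then define $t_0$ by $e^{-\gamma t_0}=Y/N$. Otherwise we call it \emph{short} and set $t_0=\gamma^{-1/3}$. We claim that
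\begin{equation}\label{eq:early}
\PP(\tau\le t_0+2B)+H(t_0+2B)\le Cw^{1/3},\qquad Bk(t_0)\le C\eta .
\end{equation}

For long chains, $\gamma B=wY$ is small, so $x\ge Y/(2N)$ up to time $t_0+2B$. Lemma~\ref{lem:basic}(iii) with $\theta=cY/N$ bounds the probability by $Ce^{-cY}(1+Y^2L/w)$, which is negligible. Equation~\eqref{eq:kbounds} gives $k\le C\gamma w^{-1}e^{-cY}$ up to that time. Hence $H(t_0+2B)$ is negligible and $k(t_0)\le\gamma$.

For short chains, $2B\le8Y^3\le t_0$. Up to time $2t_0$, a step from $N-1$ leads to $N$ with probability at most $C\gamma^{2/3}$. Also $k\le Cp\le C\gamma^{2/3}$ there. Lemma~\ref{lem:basic}(i) and $\gamma\le w$ give Eq.~\eqref{eq:early}.

\subsection{Slow variation after the early phase}

Let $s\ge t_0$ and $x=e^{-\gamma s}$. For entry times in $[s,s+B]$, the splitting probabilities and average dwell times differ from their frozen values at $x$ by at most $\Delta=C\gamma(1+xB)$. For long chains, $p\ge c$ and $x\le Y/N$, so $N\Delta/p\le CwY^2$. For short chains, $p\ge c\gamma^{2/3}$, so $N\Delta/p\le C\gamma^{1/3}Y^4$. In both cases
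\begin{equation}\label{eq:perturb}
N\Delta/p\le C\eta .
\end{equation}

By Eq.~\eqref{eq:slope}, $|d\ln k/dt|\le\Lambda$ after $t_0$, with $\Lambda=C\gamma Y$ for long chains and $\Lambda=CN\gamma^{1/3}$ for short ones. In both cases $\Lambda B\le C\eta$. Integrating $dk/dt\le\Lambda k$ gives
\begin{equation}\label{eq:kH}
k(s)\le k(t_0)+\Lambda H(s).
\end{equation}
Together with Eq.~\eqref{eq:early}, this shows that $Bk(s)\le C\eta Y$ whenever $H(s)\le Y$.

\subsection{A single cycle}

A cycle begins with an entry into $0$ and ends with the next entry into $0$ or $N$. Let $R$ be its duration, $\mu=\EE R$, and $A$ the event that it ends in $N$.

For $1\le i<N$, the function $U(i)=2i(2N-i)$ has drift at most $-2+C\gamma N\le-1$. We apply Lemma~\ref{lem:basic}(ii) with $\bar U=2N^2$. From any state, the time to reach $\{0,N\}$ exceeds $B/2$ with probability at most $2e^{-cY}$. Moreover, $U(1)/\bar U\le2/N$. Including the dwell time in $0$, we get $\EE[e^{cR/N^2}-1]\le C/N$, and therefore
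\begin{equation}\label{eq:longcycle}
\PP(R>B)+N^{-2}\,\EE[R;R>B]\le C\rho,\qquad \rho=e^{-cY}/N .
\end{equation}

Let the cycle begin at $s\ge t_0$, and write $k=k(s)$. Let $F^+$ solve Eq.~\eqref{eq:poisson} with the parameters $p-\Delta$, $m+\Delta$, $m_0+\Delta$. Let $F^-$ solve it with $p+\Delta$, $m-\Delta$, $m_0-\Delta$. In case (a), $p_0$ is shifted along with $p$. Both functions increase with $i$. For steps begun in $[s,s+B]$, the drift of $F^+$ is thus at least the average dwell time, and the drift of $F^-$ is at most that.

We stop at the end of the cycle or at the first jump after $s+B$, whichever comes first. If $X$ is the state reached and $R'\le R$ the time elapsed, optional stopping gives
\begin{equation}
\EE F^-_X\le\EE R'\le\EE F^+_X .
\end{equation}
On the event $R\le B$ we have $R'=R$ and $X\in\{0,N\}$. Hence $\EE F^\pm_X=F^\pm_N[\PP(A)+O(\rho)]$ and $\EE R'=\mu+O(N^2\rho)$. By Eq.~\eqref{eq:perturb}, $kF^\pm_N=1+O(\eta)$. With $k\le C/N^2$ we conclude that
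\begin{equation}\label{eq:success}
\PP(A)=k\mu\,[1+O(\eta)]+O(\rho).
\end{equation}

Call the cycle \emph{good} if it ends in $0$ and $R\le B$. Suppose that $H(s)\le Y$. On a good cycle, $e^{H(s+R)-H(s)}=1+kR[1+O(\eta Y)]$. In addition,
\begin{equation}
\PP(\text{good})=1-\PP(A)+O(\rho),\qquad
k\,\EE[R;\text{good}]=k\mu+O\big(\rho+kB\,\PP(A)\big).
\end{equation}
The terms $\PP(A)$ and $k\mu$ cancel by Eq.~\eqref{eq:success}, which leaves
\begin{equation}\label{eq:onecycle}
\EE\big[e^{H(s+R)-H(s)};\text{good}\big]=1+O(\eta Y\,k\mu+\rho).
\end{equation}

\subsection{Summation over cycles}

Let $\sigma_0<\sigma_1<\ldots$ be the entry times into $0$ after $t_0$, and let $\mathcal E$ be the event that $\sigma_0\le t_0+B$ and $\sigma_0<\tau$. By Lemma~\ref{lem:basic}(i), a jump occurs in $(t_0,t_0+B/2]$ except with probability $C(LN^2/w)e^{-cN^2Y}$, which is negligible. The walk then reaches $\{0,N\}$ within a further time $B/2$, again up to a negligible probability. With Eq.~\eqref{eq:early}, we get $\PP(\mathcal E)=1-O(w^{1/3})$.

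Fix $t\ge t_0+B$ with $H(t)\le Y$. Let $I_j$ be the indicator that $\mathcal E$ occurs and the cycles beginning at $\sigma_0,\ldots,\sigma_{j-1}$ are good. Define
\begin{equation}
\Phi_j=I_j\,e^{H(\sigma_j)-H(t)},\qquad J=\min\{j:\ \sigma_j>t\ \text{or}\ I_j=0\}.
\end{equation}

We first bound $\EE J$. For long chains, a step begun after $t_0$ has average displacement at least $c$ in state $0$ and at least $-CY/N$ elsewhere. The total displacement before absorption is at most $N$. Lemma~\ref{lem:basic}(i) and Eq.~\eqref{eq:horizon} give
\begin{equation}
\EE J\le C\Big(N+\frac YN\,\frac L\gamma\Big).
\end{equation}
For short chains, $Y/N>\frac12$, and the same bound follows from counting all steps. Thus $\rho\,\EE J\le Ce^{-cY}(1+YL/w)$ is negligible.

For $j<J$ we have $\Phi_j\le1$. The durations $R_j$ of these cycles satisfy
\begin{equation}
\sum_{j<J}k(\sigma_j)R_j\,\mathbf 1_{\{R_j\le B\}}\le2H(t+B)\le CY .
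\end{equation}
By Eq.~\eqref{eq:longcycle}, durations above $B$ add at most $C\rho\,\EE J$ to the expectation of this sum. Summing Eq.~\eqref{eq:onecycle} over the cycles therefore gives
\begin{equation}
|\EE\Phi_J-\EE\Phi_0|\le C\eta Y^2 .
\end{equation}

Now $\EE\Phi_0=e^{-H(t)}+O(w^{1/3})$ by Eq.~\eqref{eq:early}, and $\Phi_J=I_J[1+O(\eta Y)]$. If $I_J=1$, then $\tau>t$. Conversely, $\tau>t+B$ implies $I_J=1$, unless $\mathcal E$ fails or one of the $J$ cycles lasts longer than $B$. The latter has probability at most $C\rho\,\EE J$. We obtain
\begin{equation}
\PP(\tau>t+B)-C\eta Y^2\le e^{-H(t)}\le\PP(\tau>t)+C\eta Y^2 .
\end{equation}
We have $H(t+B)-H(t)\le C\eta Y$ and $\eta Y^2=w^{1/3}Y^6\le Cw^{1/4}$. This proves Eq.~\eqref{eq:law} for $t\ge t_0+2B$ with $H(t)\le Y$. Earlier times are covered by Eq.~\eqref{eq:early}. Later times are covered by monotonicity, because $e^{-Y}$ is negligible. \hfill$\square$

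\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

We use the fact that, for any random variable and $t_1<t_2$,
\begin{equation}\label{eq:twopoint}
\mathrm{Var}\,\tau\ge\PP(\tau\le t_1)\,\PP(\tau\ge t_2)\,(t_2-t_1)^2 .
\end{equation}
It follows from $2\,\mathrm{Var}\,\tau=\EE(\tau-\tau')^2$, with $\tau'$ an independent copy.

\subsection{The case $w\le L^{-1/2}$}

Define $t_1$ and $t_2$ by $H(t_1)=1$ and $H(t_2)=2$. Theorem~\ref{thm:law} gives $\PP(\tau\le t_1)\ge\frac12$ and $\PP(\tau\ge t_2)\ge\frac1{10}$. Hence $\SD\ge c(t_2-t_1)$, and Chebyshev's inequality gives $T\le t_1+\sqrt2\,\SD$. It follows that
\begin{equation}
\CV\ge c\,\min\{1,(t_2-t_1)/t_1\}.
\end{equation}

For chains that are long in the sense of Appendix~\ref{app:law}, we have $t_1>t_0$ and $k(t_0)\le\gamma$. Equation~\eqref{eq:kH} gives $k\le C\gamma Y$ on $[t_1,t_2]$, so $t_2-t_1\ge c/(\gamma\ell)$. Equation~\eqref{eq:horizon} gives $t_1\le C\gamma^{-1}\ln(2N)$, and the claim follows.

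For short chains, Eq.~\eqref{eq:slope} gives $d(tk)/dt\le CNk$, and hence $tk\le CNH$. Therefore $\ln(t_2/t_1)\ge c/N\ge c/\ell$, which again proves the claim.

\subsection{The case $w>L^{-1/2}$}

We show that the last stretch of the chain alone produces enough noise. With a new large constant $K$, let
\begin{equation}
x_1=\frac{K\ln L}N,\qquad e^{-\gamma s_1}=x_1,\qquad M=\lceil1/x_1\rceil .
\end{equation}
Then $M\le N/2$, and $M\to\infty$ as $\gamma\to0$. Since $\ln N=(L+\ln w)/2$, we have
\begin{equation}\label{eq:lnNw}
s_1/N^2\le t_*/N^2=(1+\ln N)/w\le CL^{3/2}.
\end{equation}

Let $\sigma$ be the first-passage time to $N-M$. Because $N$ is admissible, $C_{i,i+1}\le\frac12-cx_1$ for $i\ge1$ and entry times up to $s_1$. Lemma~\ref{lem:basic}(iii) gives
\begin{equation}
\PP(\sigma\le s_1)\le2L^{-cK}\big(1+CK^2L^{3/2}\ln^2L\big)\le\tfrac12
\end{equation}
for large enough $K$.

We condition on the past at time $\sigma$ and assume $\sigma>s_1$. From then on, $C_{i,i+1}\ge\frac12-C/M$ for all $i$, and $C_{i,i+1}\le\frac12+C/M$ for $i\ge1$. We generate the direction of each step from a uniform variable, and then draw the dwell time from its conditional law. The same uniform variables define two walks $S^\pm_n$ with independent steps $\pm1$, upward probabilities $\frac12\pm C/M$, and $S_0^\pm=0$. Counting steps from $\sigma$, induction gives
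\begin{equation}
S^-_n\le X_n-(N-M)\le S^+_n-\min_{j\le n}S^+_j .
\end{equation}

By the central limit theorem, $S^-_{M^2}\ge M$ has probability at least $c$. On this event, $N$ is reached within $M^2$ steps. By Donsker's theorem~\cite{Billingsley}, $S^+$ converges under diffusive scaling to Brownian motion with constant drift. For any fixed $K_2$, the event $\max_{j\le K_2M^2}|S_j^+|<M/2$ thus has probability bounded away from $0$. On this event, $N$ is not reached within $K_2M^2$ steps.

The dwell times have conditional means between two positive constants and bounded conditional variances. By Chebyshev's inequality, $n$ steps take a time between $cn$ and $Cn$ with probability $1-O(1/n)$. Hence there is a constant $K_1$ such that $\tau-\sigma\le K_1M^2$ has conditional probability at least $c$. Choosing $K_2$ large, the same holds for $\tau-\sigma\ge2K_1M^2$.

Equation~\eqref{eq:twopoint} now bounds the conditional variance of $\tau$ from below by $cM^4$. The variance is at least the average conditional variance, so $\SD\ge cN^2/\ln^2L$. Equations~\eqref{eq:tailstar} and \eqref{eq:lnNw} give $T\le CN^2L^{3/2}$. The ratio of these two bounds is the claim. \hfill$\square$

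\begin{thebibliography}{99}
\bibitem{VanKampen} N. G. van Kampen, \emph{Stochastic Processes in Physics and Chemistry}, 3rd ed. (North-Holland, Amsterdam, 2007).
\bibitem{Redner} S. Redner, \emph{A Guide to First-Passage Processes} (Cambridge University Press, Cambridge, 2001).
\bibitem{FF} M. Falcke and V. N. Friedhoff, The stretch to stray on time: Resonant length of random walks in a transient, Chaos \textbf{28}, 053117 (2018); arXiv:1801.05446.
\bibitem{FRLF} V. N. Friedhoff, L. Ramlow, B. Lindner, and M. Falcke, Eur. Phys. J. Spec. Top. \textbf{230}, 2911 (2021).
\bibitem{FLF} V. N. Friedhoff, B. Lindner, and M. Falcke, Biophys. J. \textbf{122}, 2818 (2023).
\bibitem{Azzoni} C. Azzoni, R. J\"uttner, A. Sporbert, M. Gotthardt, H. L. Roderick, and M. Falcke, PLoS Comput. Biol. \textbf{21}, e1013322 (2025).
\bibitem{Lindner} B. Lindner, Moments of the first passage time under external driving, J. Stat. Phys. \textbf{117}, 703 (2004).
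\bibitem{Urdapilleta} E. Urdapilleta, Phys. Rev. E \textbf{83}, 021102 (2011); see also arXiv:1204.6280 and arXiv:1511.07743.
\bibitem{Kurkijarvi} J. Kurkij\"arvi, Phys. Rev. B \textbf{6}, 832 (1972).
\bibitem{Talkner} P. Talkner and J. {\L}uczka, Phys. Rev. E \textbf{69}, 046109 (2004).
\bibitem{Assaf} M. Assaf, A. Kamenev, and B. Meerson, Phys. Rev. E \textbf{78}, 041123 (2008).
\bibitem{Garg} A. Garg, Phys. Rev. B \textbf{51}, 15592 (1995).
\bibitem{FreidlinKoralov} M. Freidlin and L. Koralov, On stochastic perturbations of slowly changing dynamical systems, arXiv:1511.08556.
\bibitem{Berglund} N. Berglund, An Eyring--Kramers law for slowly oscillating bistable diffusions, arXiv:2007.08443.
\bibitem{MeynTweedie} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability} (Springer, London, 1993).
\bibitem{Keilson} J. Keilson, \emph{Markov Chain Models: Rarity and Exponentiality} (Springer, New York, 1979).
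\bibitem{Billingsley} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed. (Wiley, New York, 1999).
\end{thebibliography}

\end{document}
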